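\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\one}{\mathbf 1}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Cc}{C_{\rm c}^\infty}
\newcommand{\Fs}{\dot F^s_{p,\infty}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\Large Sharp Capacitary Hardy Inequalities of Arbitrary Order\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 26D10; Secondary 31C45, 46E35.\endgraf
{\it Key words and phrases}. Hardy inequality, polynomial capacity, capacitary distance, Triebel--Lizorkin space, Dirichlet condition.}}
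\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}
{\small{\bf Abstract:}\quad
Let $p\in(1,\infty)$, $s\in(0,\infty)$, and $k:=\max\{0,\lfloor s-\frac1p\rfloor\}$. Given an open set $\Omega\subset\R^d$, let $\Gamma(x,r)$ be the density of its complement in $B(x,r)$, measured by the polynomial $(s,p)$-capacity of degree $k$. We prove that
\[
\int_\Omega|u(x)|^p\int_0^\infty\Gamma(x,r)^{p'}\frac{dr}{r^{1+sp}}\,dx
\le C_{d,s,p}\|u\|_{\Fs}^p,\qquad u\in\Cc(\Omega).
\]
The right-hand side is dominated by the Sobolev energy of order $s$. If $(s-k)p\le d$, neither the exponent $p'$ nor the degree $k$ can be lowered. Otherwise the weight is comparable to $\dist(x,\R^d\setminus\Omega)^{-sp}$. As a consequence, we determine all pairs $(s,\tau)$ for which the Hardy inequality of order $s$ holds on every open set with the capacitary distance of order $\tau$. We also prove a stronger inequality for the Taylor polynomials of $u$, and show that its left-hand side is finite exactly when $u$ satisfies the Dirichlet condition.}
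\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $p\in(1,\infty)$ and $p':=\frac p{p-1}$, let $\Omega\subset\R^d$ be open, and let $F:=\R^d\setminus\Omega$. The Hardy inequality with the weight $\dist(x,F)^{-p}$ may fail when $p\le d$, because Sobolev functions do not feel small parts of $F$. It does hold when $F$ is uniformly fat, by the work of Ancona \cite{Anc}, Lewis \cite{Lew}, and Wannebo \cite{Wan}. Wannebo \cite{Wan,Wan2} treated all integer orders and measured fatness by the polynomial capacities of Maz'ya \cite[Chapter~14]{Maz}. For fractional orders see \cite{IMV}, and for Triebel--Lizorkin norms under geometric assumptions see \cite{IV}. Maz'ya \cite[Problem~8]{MazP} asked for an inequality that needs no assumption on $\Omega$, with the distance replaced by a capacitary one.

To describe what is known, let $s\in(0,\infty)$ and $m:=\lfloor s\rfloor$. Put $[u]_{s,p}:=\|D^mu\|_{p}$ if $s=m$, and otherwise
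\[
[u]_{s,p}^p:=\iint_{\R^d\times\R^d}\frac{|D^mu(x)-D^mu(y)|^p}{|x-y|^{d+(s-m)p}}\,dx\,dy.
\]
For $\tau>0$ and a compact subset $K$ of an open set $U$, let $\capa_{\tau,p}(K;U)$ be the infimum of $[\varphi]_{\tau,p}^p$ over all $\varphi\in\Cc(U)$ with $\varphi\ge1$ near $K$. The \emph{capacity density} and the \emph{capacitary distance of order $\tau$} are
\[
\Theta_\tau(x,r):=\frac{\capa_{\tau,p}(\overline{F\cap B(x,r)};B(x,2r))}{\capa_{\tau,p}(\overline{B(x,r)};B(x,2r))},\qquad
d_{\alpha,\tau}(x):=\inf\{r>0:\Theta_\tau(x,r)\ge\alpha\},
\]
where $\alpha\in(0,1]$. The function $d_{\alpha,\tau}$ is measurable \cite[Section~6.1]{CFXYYZ}.

Chen, Xiao, Yang, Yuan, and Zhang \cite{CXYYZ} answered Maz'ya's question for the Dirichlet integral. Chen, Frank, Xiao, Yang, Yuan, and Zhang \cite{CFXYYZ} then proved that
\begin{equation}\label{eq:known}
\int_\Omega\frac{|u(x)|^p}{d_{\alpha,s}(x)^{sp}}\,dx\le C\alpha^{-p'}[u]_{s,p}^p,\qquad u\in\Cc(\Omega),
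\end{equation}
for $s<1+\frac1p$, with an exponent $p'$ that is sharp when $sp\le d$. They also showed that \eqref{eq:known} fails if $s\in[l+\frac1p,l+\frac dp]$ for some $l\in\mathbb N$. At the remaining orders they showed that the Euclidean distance can be used. For $s=1$, Hara \cite{Hara} independently proved the stronger inequality with the single weight $\int_0^\infty\Theta_1(x,r)^{p'}r^{-1-p}\,dr$. He also showed that, on bounded extension domains, integrability against this weight characterizes the Dirichlet condition.

We prove an inequality of the latter kind for every order $s$, with a weaker norm on the right. From now on,
\[
k:=\max\left\{0,\left\lfloor s-\tfrac1p\right\rfloor\right\}\quad\text{and}\quad\sigma:=s-k.
\]
Thus $0<\sigma<1+\frac1p$, and $\sigma\ge\frac1p$ if $k\ge1$. Let $\mathcal P_l$ denote the polynomials of degree at most $l$. Following Maz'ya, for a polynomial $P$ we set
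\[
\capa_{s,p}(K,P;U):=\inf\left\{[\varphi]_{s,p}^p:\varphi\in\Cc(U),\ \varphi=P\text{ near }K\right\}.
\]
The \emph{polynomial capacity densities} of $F$ are
\[
\Gamma(x,r;P):=\frac{\capa_{s,p}(F\cap\overline{B(x,r)},P;B(x,2r))}{r^{d-sp}\sup_{B(x,r)}|P|^p},\qquad
\Gamma(x,r):=\inf_{0\ne P\in\mathcal P_k}\Gamma(x,r;P),
\]
with $\Gamma(x,r;0):=0$. Finally, with $\Delta_j$ the Littlewood--Paley projections, let
\[
\|u\|_{\Fs}:=\Big\|\sup_{j\in\mathbb Z}2^{js}|\Delta_ju|\Big\|_p.
\]
This is the weakest Triebel--Lizorkin norm with parameters $s$ and $p$. It is bounded by a multiple of $[u]_{s,p}$, and also by a multiple of $\|(-\Delta)^{s/2}u\|_p$.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and $s\in(0,\infty)$.
\begin{itemize}
\item[\rm(i)] There is a constant $C=C(d,s,p)$ such that, for every open set $\Omega\subset\R^d$ and every $u\in\Cc(\Omega)$,
\begin{equation}\label{eq:main}
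\int_\Omega|u(x)|^pW(x)\,dx\le C\|u\|_{\Fs}^p,\quad\text{where }\ W(x):=\int_0^\infty\Gamma(x,r)^{p'}\frac{dr}{r^{1+sp}}.
\end{equation}
\item[\rm(ii)] Let $\sigma p\le d$ and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing. Suppose that \eqref{eq:main} holds uniformly over bounded open sets with $\omega(\Gamma)$ in place of $\Gamma^{p'}$ and with $C[u]_{s,p}^p$ on the right. Then $\omega(t)=O(t^{p'})$ as $t\to0^+$.
\item[\rm(iii)] Let $\sigma p\le d$ and $k\ge1$. If $\mathcal P_k$ is replaced by $\mathcal P_{k-1}$ in the definition of $\Gamma$, then \eqref{eq:main} fails on a bounded open set. This remains so with any positive exponent in place of $p'$ and with $C[u]_{s,p}^p$ on the right.
\end{itemize}
\end{theorem}

For ordinary capacities we obtain a complete classification.

\begin{theorem}\label{thm:distance}
Let $p\in(1,\infty)$ and $s,\tau\in(0,\infty)$.
\begin{itemize}
\item[\rm(i)] If $\tau\le\sigma$, there is $C=C(d,s,p,\tau)$ such that, for every open set $\Omega$, every $\alpha\in(0,1]$, and every $u\in\Cc(\Omega)$,
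\begin{equation}\label{eq:distance}
\int_\Omega\frac{|u(x)|^p}{d_{\alpha,\tau}(x)^{sp}}\,dx\le C\alpha^{-p'}\|u\|_{\Fs}^p.
\end{equation}
If $\sigma p>d$, this holds for every $\tau$ and without the factor $\alpha^{-p'}$.
\item[\rm(ii)] If $\sigma p\le d$ and $\tau=\sigma$, then for every small $\alpha$ there are a bounded open set $\Omega$ and $0\ne u\in\Cc(\Omega)$ for which the left-hand side of \eqref{eq:distance} is at least $c\alpha^{-p'}[u]_{s,p}^p$. Here $c=c(d,s,p)>0$.
\item[\rm(iii)] If $\sigma p\le d$ and $\tau>\sigma$, there are a bounded open set $\Omega$ and $\alpha\in(0,1]$ for which the left-hand side of \eqref{eq:distance} is not bounded by any multiple of $[u]_{s,p}^p$ on $\Cc(\Omega)$.
\end{itemize}
\end{theorem}

Both inequalities follow from an estimate that has a converse on every open set. Let $W^{s,p}(\R^d)$ be the Sobolev space with norm $\|u\|_p+[u]_{s,p}$, and let $\widetilde W^{s,p}(\Omega)$ be the closure of $\Cc(\Omega)$ in it. For $u\in W^{s,p}(\R^d)$, the Taylor polynomial $T_xu\in\mathcal P_k$ of $u$ at $x$ is defined for almost every $x$. Set
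\[
\mathcal H(u):=\int_{\R^d}\int_0^\infty\Gamma(x,r;T_xu)^{p'}\sup_{B(x,r)}|T_xu|^p\,\frac{dr}{r^{1+sp}}\,dx.
\]
Clearly $\mathcal H(u)\ge\int_{\R^d}|u|^pW\,dx$, with equality when $s<1+\frac1p$.

\begin{theorem}\label{thm:jet}
Let $p\in(1,\infty)$ and $s\in(0,\infty)$, let $\Omega\subset\R^d$ be open, and let $u\in W^{s,p}(\R^d)$.
\begin{itemize}
\item[\rm(i)] If $u\in\widetilde W^{s,p}(\Omega)$, then $\mathcal H(u)\le C\|u\|_{\Fs}^p$ with $C=C(d,s,p)$.
\item[\rm(ii)] If $u\notin\widetilde W^{s,p}(\Omega)$, then $\mathcal H(u)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For $s<1+\frac1p$ we have $k=0$, and \eqref{eq:main} improves \eqref{eq:known} on both sides. Indeed, one weight $W$ dominates all the weights $\alpha^{p'}d_{\alpha,s}^{-sp}$ up to a uniform constant, and the norm is weaker. The version of \eqref{eq:known} with absolute capacity also follows, because absolute capacity is at most relative capacity. For $s=1$ the weight is that of \cite{Hara}, and the improvement lies in the norm.
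\item[(ii)] The case $\tau=s$ of Theorem~\ref{thm:distance}, with $[u]_{s,p}$ on the right, is the classification in \cite{CFXYYZ}. At the orders where \eqref{eq:known} fails, Theorem~\ref{thm:distance} identifies $\sigma$ as the largest order of capacity that can be used.
\item[(iii)] If $\sigma p>d$, then $W\sim\dist(\cdot,F)^{-sp}$; see Subsection~\ref{sub:proofs}. This is why the sharpness statements assume $\sigma p\le d$.
\item[(iv)] We do not treat $p=1$, and we do not compute best constants.
\end{itemize}
\end{remark}

The proof of Theorem~\ref{thm:jet}(i) is the same for all orders and uses neither resolvents nor equilibrium measures. It has three steps.

First, we bound the capacity of a polynomial by the $\Fs$-type size of any sequence of corrections that makes it vanish on $F$. The cubes on which the corrected function is close to a polynomial with a nearby zero form a sparse family. On the other cubes a scalar cutoff suffices. This multiplicative cutoff is in the spirit of Netrusov's proof of spectral synthesis \cite[Chapter~10]{AH}.

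Second, we apply this bound to $u$ multiplied by $\exp(-\sum_I\epsilon_I\eta_I)$, where the $\eta_I$ are dyadic bumps and $\epsilon_I$ is a small multiple of the local capacity density raised to the power $p'-1$. This adapts Wannebo's device \cite{Wan} of inserting a small power of the distance. Here the power varies with the location and the scale.

Third, a packing estimate removes the terms of degree $k+1$. It develops the affine estimate of \cite[Subsection~3.2]{CFXYYZ}.

The examples for sharpness adapt those of \cite[Sections~4--6]{CFXYYZ}. The proof of Theorem~\ref{thm:jet}(ii) extends Hara's use of the Kellogg property in \cite[Section~3]{Hara}.

Section~\ref{sec:cap} contains the first step. Section~\ref{sec:hardy} contains the other two, and proves part (i) of all three theorems. The sharpness statements are proved in Section~\ref{sec:sharp}, and Theorem~\ref{thm:jet}(ii) in Section~\ref{sec:converse}.

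Functions are real-valued, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. We write $\langle G\rangle_U$ for the mean of $G$ over $U$, and $M$ for the Hardy--Littlewood maximal operator. Fix a Schwartz function $\phi$ such that convolution with $\phi$ has a multiplier that is supported in $B(0,2)$ and equals $1$ on $B(0,1)$. Put $S_ju:=2^{jd}\phi(2^j\cdot)*u$ and $\Delta_j:=S_{j+1}-S_j$. Constants in $\lesssim$ and $\sim$ depend only on $d,s,p$, and on $\tau$ where it occurs. We put $N:=k+2$, so that $k<s<N$.

\section{An Estimate for Polynomial Capacities}\label{sec:cap}

\subsection{Preliminaries}

We use the following standard facts; see \cite{Tri}. If $s\notin\mathbb N$, then
\begin{equation}\label{eq:besov}
[v]_{s,p}^p\sim\sum_{j\in\mathbb Z}2^{jsp}\|\Delta_jv\|_p^p.
\end{equation}
If $v$ is supported in a ball of radius $r$, then $\|v\|_p\lesssim r^s[v]_{s,p}$. If $\zeta\in\Cc(\R^d)$ and $0<\tau\le s-|\beta|$, then $v\mapsto\zeta\partial^\beta v$ is bounded from $W^{s,p}$ to $W^{\tau,p}$. Finally, let $f:=\sup_j2^{js}|\Delta_jv|$ and $|x-y|\lesssim2^{-j}$. Since $\Delta_j=S_{j+2}\Delta_j$, for $|\beta|\le N$ we have
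\begin{equation}\label{eq:pointwise}
|\partial^\beta\Delta_jv(y)|\lesssim2^{j(|\beta|-s)}Mf(x)\quad\text{and}\quad|\partial^\beta S_jv(y)|\lesssim2^{j|\beta|}Mv(x).
\end{equation}

For $P\in\mathcal P_k$, put
\[
\fn(x,r;P):=\left[r^{-d}\capa_{s,p}(F\cap\overline{B(x,r)},P;B(x,2r))\right]^{1/p},\qquad
\fm(x,r;P):=r^{-s}\sup_{B(x,r)}|P|.
\]
Then $\fn(x,r;\cdot)$ is a seminorm on $\mathcal P_k$, and testing with a cutoff times $P$ gives $\fn\lesssim\fm$. A function that is admissible at $(x,r)$ remains admissible at nearby pairs. Hence $\fn$ is upper semicontinuous in $(x,r)$, and all integrands in the introduction are measurable. Let
\[
\psi(a,b):=a^{p+p'}b^{-p'},\qquad\psi(0,0):=0.
\]
Since $pp'=p+p'$, we have
\begin{equation}\label{eq:H}
\mathcal H(u)=\int_{\R^d}\int_0^\infty\psi\big(\fn(x,r;T_xu),\fm(x,r;T_xu)\big)\,\frac{dr}r\,dx.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $0\le l\le k$, $0<\tau\le s-l$, and $0\ne P\in\mathcal P_l$. Then $\Gamma(x,t;P)\gtrsim\Theta_\tau(x,r)$ whenever $r\le t\le2r$.
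\end{lemma}

\begin{proof}
We may assume that $x=0$, $t=1$, and $\sup_{B(0,1)}|P|=1$. Choose $\beta$ to maximize $(5d)^{|\beta|}|\partial^\beta P(0)|$. Then $|\beta|\le l$, and $a:=\partial^\beta P(0)$ satisfies $|a|\gtrsim1$. By Taylor's formula,
\[
|\partial^\beta P-a|\le(e^{2/5}-1)|a|\le|a|/2\quad\text{on }B(0,2).
\]
Let $\zeta\in\Cc(B(0,2r))$ be a standard cutoff equal to $1$ near $\overline{B(0,r)}$. If $\varphi\in\Cc(B(0,2))$ equals $P$ near $F\cap\overline{B(0,1)}$, then $2\zeta\partial^\beta\varphi/a\ge1$ near $\overline{F\cap B(0,r)}$. Moreover, $[\zeta\partial^\beta\varphi]_{\tau,p}\lesssim[\varphi]_{s,p}$. Taking the infimum over $\varphi$ proves the lemma.
\end{proof}

\subsection{Dyadic Lemmas}

There are $3^d$ dyadic grids and a constant $C_0=C_0(d)$ with the following property \cite{HK}: for each pair $(x,r)$, one of the grids contains a cube $Q$ such that
\[
\overline{B(x,r)}\subset Q\quad\text{and}\quad\ell(Q)\le C_0r.
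\]
We then say that $(x,r)$ is \emph{attached} to $Q$. Fix one grid $\D$. Let $\D_j$ consist of its cubes $I$ of side $\ell(I)=2^{-j}$, and write $j(I)=j$ for these. The center and the parent of $I$ are $x_I$ and $\widehat I$. For a smooth function $v$, set
\[
\|v\|_I:=\max_{|\beta|\le N}\ell(I)^{|\beta|}\sup_{3I}|\partial^\beta v|.
\]
Then $\|vw\|_I\lesssim\|v\|_I\|w\|_I$, and $\|v\|_I\le\|v\|_R$ for $I\subset R$. Fix bumps $\eta_I\in\Cc(3I)$ with $0\le\eta_I\le1$, $\eta_I=1$ on $2I$, and $\|\eta_I\|_I\lesssim1$. Since $3I\subset2\widehat I$,
\begin{equation}\label{eq:one}
\eta_R=1\ \text{ on }3I\quad\text{whenever }I\subsetneq R.
\end{equation}

For $0\le G\in L^p(\R^d)$, put
\[
G_I:=\sup_{R\supset I}\langle G\rangle_R\quad\text{and}\quad G^*(x):=\sup_{I\ni x}G_I.
\]
Then $G_{\widehat I}\le G_I\le2^dG_{\widehat I}$ and $\|G^*\|_p\lesssim\|G\|_p$. A cube $I$ is \emph{principal} if $G_{\widehat I}\le2^n<G_I$ for some $n\in\mathbb Z$. Let $\mathscr P(G)$ be the family of principal cubes. Distinct principal cubes containing a given point have distinct values of $n$, so
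\begin{equation}\label{eq:principal}
\sum_{I\in\mathscr P(G)}G_I\one_I\lesssim G^*.
\end{equation}
If $I\subset R$, and $I^*$ is the smallest cube of $\mathscr P(G)\cup\{R\}$ with $I\subset I^*\subset R$, then
\begin{equation}\label{eq:star}
G_I\le2G_{I^*}.
\end{equation}

Part (ii) of the next lemma is a form of the atomic estimate in \cite{FJ}.

\begin{lemma}\label{lem:atoms}
Let $\lambda_I\ge0$ for $I\in\D$.
\begin{itemize}
\item[\rm(i)] If $U_I\subset I$ and $|U_I|\ge|I|/2$, then $\|\sum_I\lambda_I\one_{3I}\|_p\lesssim\|\sum_I\lambda_I\one_{U_I}\|_p$.
\item[\rm(ii)] If finitely many functions $a_I\in\Cc(3I)$ satisfy $\|a_I\|_I\le\ell(I)^s\lambda_I$, then
\[
\Big[\sum_Ia_I\Big]_{s,p}\lesssim\Big\|\sum_I\lambda_I\one_I\Big\|_p.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le h\in L^{p'}$ we have $\int_{3I}h\lesssim\int_{U_I}Mh$. So (i) follows by duality.

If $s\in\mathbb N$, then $|D^s\sum_Ia_I|\lesssim\sum_I\lambda_I\one_{3I}$, and (ii) follows from (i). Otherwise let $b_j:=\sum_{I\in\D_j}a_I$ and $\nu_j^p:=\sum_{I\in\D_j}|I|\lambda_I^p$. Then $\|b_j\|_p\lesssim2^{-js}\nu_j$ and $\|D^Nb_j\|_p\lesssim2^{j(N-s)}\nu_j$. Hence
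\[
2^{is}\|\Delta_ib_j\|_p\lesssim\min\{2^{(i-j)s},2^{(j-i)(N-s)}\}\nu_j.
\]
By \eqref{eq:besov} and Young's inequality, $[\sum_jb_j]_{s,p}^p\lesssim\sum_j\nu_j^p\le\|\sum_I\lambda_I\one_I\|_p^p$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $Q\in\D$ and let $c_I\in[0,1]$ for $I\subset Q$. Let $\Phi$ be smooth on $[0,\infty)$, with $\Phi(0)=1$ and $|\Phi^{(n)}(t)|\lesssim e^{-t}$ for $n\le N+1$. For $j\ge j(Q)$, put
\[
H_j:=\sum_{I\subset Q,\ j(I)<j}c_I\eta_I\quad\text{and}\quad\theta_j:=\Phi(H_j).
\]
Then $\theta_{j+1}-\theta_j=\xi_j\sum_{I\in\D_j,\,I\subset Q}c_I\eta_I$ with $\xi_j$ smooth, and, for $I\in\D_j$ with $I\subset Q$,
\[
\|\theta_j\|_I+\|\theta_{j+1}\|_I+\|\xi_j\|_I\lesssim e^{-h(I,Q)},\quad\text{where }\ h(I,Q):=\sum_{I\subsetneq R\subset Q}c_R.
\]
\end{lemma}

\begin{proof}
Take $\xi_j:=\int_0^1\Phi'((1-t)H_j+tH_{j+1})\,dt$. Summing a geometric series gives
\[
|\partial^\beta H_j|+|\partial^\beta H_{j+1}|\lesssim2^{j|\beta|}\quad\text{for }1\le|\beta|\le N.
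\]
By \eqref{eq:one}, $H_{j+1}\ge H_j\ge h(I,Q)$ on $3I$. The estimate now follows from the chain rule.
\end{proof}

The next lemma says that a function which is large compared with its later corrections keeps its size at most points.

\begin{lemma}\label{lem:typical}
There are constants $A\ge1$ and $L\in\mathbb N$, depending only on $d,s,p$, with the following property. Let $Q\in\D$, let $0\le G\in L^p(\R^d)$, and let $(v_j)_{j\ge j(Q)}$ be smooth functions satisfying
\begin{equation}\label{eq:control}
\begin{gathered}
\ell(Q)^N\sup_{3Q}|D^Nv_{j(Q)}|\le\ell(Q)^sG_Q,\\
\|v_{j+1}-v_j\|_I\le\ell(I)^sG_I\quad\text{for }I\in\D_j,\ I\subset Q.
\end{gathered}
\end{equation}
Suppose that $I\in\D_j$, $I\subset Q$, and $\|v_j\|_I>A\ell(I)^sG_I$. Then there is $U_I\subset I$ with $|U_I|\ge|I|/2$ such that $G^*\le4G_I$ on $U_I$ and
\begin{equation}\label{eq:typical}
\frac2A\|v_j\|_I\le\inf_R|v_i|\le\|v_i\|_R\le2\|v_j\|_I
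\end{equation}
for every $i\ge j+L$ and every $R\in\D_i$ that meets $U_I$.
\end{lemma}

\begin{proof}
Since $s<N$, summing \eqref{eq:control} over the ancestors of $I$ in $Q$ gives $\ell(I)^N\sup_{3I}|D^Nv_j|\lesssim\ell(I)^sG_I$. So the Taylor polynomial $T\in\mathcal P_{N-1}$ of $v_j$ at $x_I$ satisfies $\|v_j-T\|_I\lesssim\ell(I)^sG_I$.

Zero sets of nonzero polynomials are null, and the unit sphere of $\mathcal P_{N-1}$ is compact. Hence there is $c_0=c_0(d,N)>0$ such that $|T|\ge c_0\|T\|_I$ outside a subset of $I$ of measure at most $|I|/4$. By the weak type inequality for the dyadic maximal function, $G^*\le4G_I$ outside another subset of $I$ of measure at most $|I|/4$. Let $U_I$ be the rest of $I$.

Let $R\in\D_i$ meet $U_I$, with $i\ge j+L$. Then $G_{R'}\le4G_I$ for all $R'\supset R$. Therefore
\[
\|v_i-T\|_R\le\|v_j-T\|_I+\sum_{R\subsetneq R'\subset I}\ell(R')^sG_{R'}\lesssim\ell(I)^sG_I<A^{-1}\|v_j\|_I.
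\]
Also $|T|\ge(c_0-C2^{-L})\|T\|_I$ on $R$. Choose $L$ so that $C2^{-L}\le c_0/2$. For $A$ large we obtain $\inf_R|v_i|\ge\frac{c_0}4\|v_j\|_I$ and $\|v_i\|_R\le2\|v_j\|_I$. Taking also $A\ge8/c_0$ gives \eqref{eq:typical}.
\end{proof}

The constants $A$ and $L$ are fixed from now on.

\subsection{The Capacity Estimate}

\begin{proposition}\label{prop:cap}
Let $(x,r)$ be attached to $Q\in\D$, let $K\subset\overline{B(x,r)}$ be compact, and let $P\in\mathcal P_k$. Let $G\ge0$ be a bounded measurable function on $Q$. Let $(v_j)_{j\ge j(Q)}$ be smooth functions with $v_{j(Q)}=P$ and
\[
\|v_{j+1}-v_j\|_I\le\ell(I)^s\inf_IG\quad\text{for }I\in\D_j,\ I\subset Q.
\]
Assume that, for each $z\in K$, we have $\|v_{j(I)}\|_I=o(\ell(I)^s)$ as the cube $I\ni z$ shrinks. Then
\[
\capa_{s,p}(K,P;B(x,2r))\lesssim\int_QG^p.
\]
\end{proposition}

\begin{proof}
We may add an arbitrarily small constant to $G$ on $Q$, and we extend $G$ by zero. Then $G_Q>0$ and \eqref{eq:control} holds. All cubes in this proof are subcubes of $Q$.

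\emph{Step 1: a sparse family.} Call $I\in\D_j$ \emph{regular} if
\[
\|v_j\|_I\le A\Big(\inf_I|v_j|+\ell(I)^sG_I\Big),
\]
and \emph{singular} otherwise. Lemma~\ref{lem:typical} applies to each singular cube $I$. By \eqref{eq:typical}, every cube of generation at least $j(I)+L$ that meets $U_I$ is regular. Hence each point lies in at most $L$ of the sets $U_I$ with $I$ singular. By Lemma~\ref{lem:atoms}(i),
\[
\Big\|\sum_{I\text{ singular}}G_I\one_I\Big\|_p\lesssim\|G^*\|_p.
\]
Let $\mathscr S$ consist of $Q$, the principal cubes, the singular cubes, and the children of singular cubes. Using \eqref{eq:principal} and $G_I\le2^dG_{\widehat I}$, we obtain
\begin{equation}\label{eq:sparse}
\Big\|\sum_{I\in\mathscr S}G_I\one_I\Big\|_p\lesssim\|G\|_p.
\end{equation}

\emph{Step 2: we keep only the corrections near singular cubes.} Enumerate the singular cubes of each $\D_j$. For such a cube $I$, let $\widetilde\eta_I:=\eta_I\prod_{I'}(1-\eta_{I'})$, where $I'$ runs over the earlier singular cubes of $\D_j$. Let $\widetilde\eta_I:=0$ for regular $I$. Then $\chi_j:=\sum_{I\in\D_j}\widetilde\eta_I$ equals $1$ wherever $\eta_I=1$ for some singular $I\in\D_j$. Also $\|\widetilde\eta_I\|_I+\|\chi_j\|_I\lesssim1$ for $I\in\D_j$. Define
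\[
w_{j(Q)}:=P\quad\text{and}\quad w_{j+1}:=w_j+\chi_j(v_{j+1}-v_j).
\]

Let $z\in K$. Since $G_I\ge G_Q>0$, all small cubes containing $z$ are regular. Let $R$ be the largest regular cube containing $z$. Its strict ancestors in $Q$ are singular. Thus $R\in\mathscr S$, and $w_{j(R)}=v_{j(R)}$ on $3R$ by \eqref{eq:one}. Put
\[
\Sigma:=\sum_{z\in I\subset R}\ell(I)^sG_I\in(0,\infty).
\]
Since $v_j(z)\to0$, we have $|v_{j(R)}(z)|\le\Sigma$. As $R$ is regular, $\|w_{j(R)}\|_R\le2A\Sigma$. Adding the later increments gives
\begin{equation}\label{eq:wbound}
\|w_{j(I)}\|_I\lesssim\Sigma\quad\text{whenever }z\in I\subset R.
\end{equation}
On the other hand, \eqref{eq:star} and a geometric series give
\begin{equation}\label{eq:Sigma}
\Sigma\lesssim\sum_{I\in\mathscr S,\ z\in I\subset R}\ell(I)^sG_I.
\end{equation}

\emph{Step 3: a scalar cutoff.} For $I\in\mathscr S$, let
\[
c_I:=\min\left\{1,\frac{\ell(I)^sG_I}{\|w_{j(I)}\|_I}\right\},
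\]
with $c_I:=1$ if the denominator vanishes. Let $c_I:=0$ for $I\notin\mathscr S$. By \eqref{eq:wbound} and \eqref{eq:Sigma}, there is $c_1=c_1(d,s,p)>0$ such that $\sum_{I\ni z}c_I\ge c_1$ for all $z\in K$.

Apply Lemma~\ref{lem:mult} with a function $\Phi$ that vanishes on $[c_1/2,\infty)$. The open sets $\{H_j>c_1/2\}$ increase and cover $K$. So $\theta_J=0$ near $K$ for some $J$. Telescoping gives
\[
\theta_Jw_J-P=\sum_{j<J}\sum_{I\in\D_j\cap\mathscr S}a_I,\quad\text{where }\ a_I:=\theta_{j+1}\widetilde\eta_I(v_{j+1}-v_j)+c_I\xi_j\eta_Iw_j.
\]
By the choice of $c_I$, we have $\|a_I\|_I\lesssim\ell(I)^sG_I$.

Let $\zeta\in\Cc(B(x,2r))$ equal $1$ near $\overline{B(x,r)}$, with $\|\zeta\|_Q\lesssim1$. Then $\varphi:=\zeta(P-\theta_Jw_J)$ equals $P$ near $K$. Lemma~\ref{lem:atoms}(ii), applied to the functions $\zeta a_I$, and \eqref{eq:sparse} give $[\varphi]_{s,p}\lesssim\|G\|_p$.
\end{proof}

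\section{Proof of the Hardy Inequalities}\label{sec:hardy}

Fix $u\in\Cc(\Omega)$ and one of the grids $\D$. Let $u_j:=S_ju$ and
\[
g:=C_1M\Big(\sup_j2^{js}|\Delta_ju|\Big).
\]
The function $g$ is bounded, and $\|g\|_p\lesssim\|u\|_{\Fs}$. We have $u_j=\sum_{i<j}\Delta_iu$ and $s<N$. So, by \eqref{eq:pointwise}, we can choose $C_1=C_1(d,s,p)$ such that
\begin{equation}\label{eq:ucontrol}
\|u_{j+1}-u_j\|_I+\ell(I)^N\sup_{3I}|D^Nu_j|\le\ell(I)^sg_I\quad\text{for all }I\in\D_j.
\end{equation}
For $Q\in\D_j$, let $P_Q\in\mathcal P_k$ and $T_Q\in\mathcal P_{k+1}$ be the Taylor polynomials of $u_j$ at $x_Q$. Put
\begin{gather*}
m_Q:=\ell(Q)^{-s}\|u_j\|_Q,\qquad t_Q:=\ell(Q)^{k+1-s}\max_{|\beta|=k+1}|\partial^\beta u_j(x_Q)|,\\
n_Q:=\sup\{\fn(x,r;P_Q):(x,r)\text{ is attached to }Q\}.
\end{gather*}
Then $t_Q\le m_Q$ and $n_Q\lesssim m_Q$. By \eqref{eq:ucontrol},
\begin{equation}\label{eq:taylor}
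\|u_j-T_Q\|_Q\lesssim\ell(Q)^sg_Q\quad\text{and}\quad\|u_j-P_Q\|_Q\lesssim\ell(Q)^s(g_Q+t_Q).
\end{equation}
Finally, let $\mathscr F:=\{Q\in\D:m_Q>Ag_Q\}$.

\subsection{A Packing Estimate}

\begin{lemma}\label{lem:count}
Let $Q\in\D_0$ and $n\in\mathbb N$. Let $T\in\mathcal P_{k+1}$ satisfy $t:=\max_{|\beta|=k+1}|\partial^\beta T|>0$. Then, with a constant independent of $n$,
\[
\sum_{R\in\D_n,\ R\subset Q}\left(\frac{2^{-n(k+1)}t}{\|T\|_R}\right)^{p'}\lesssim2^{n(d-1)}\left(\frac t{\|T\|_Q}\right)^{p'}.
\]
\end{lemma}

\begin{proof}
By the equivalence of norms on $\mathcal P_{k+1}$, for each $R\subset Q$ we have
\[
\|T\|_Q\le C\Big(t+\max_{|\beta|\le k}|\partial^\beta T(x_R)|\Big).
\]
If $\|T\|_Q\ge2Ct$, this gives $\|T\|_R\gtrsim2^{-nk}\|T\|_Q$. The sum is then at most a multiple of $2^{n(d-p')}(t/\|T\|_Q)^{p'}$, which suffices.

Otherwise $\|T\|_Q\sim t$. Choose $\beta$ and $i$ with $|\beta|=k$ and $|\partial_i\partial^\beta T|=t$. The term of $R$ is at most $\max\{1,|2^n\partial^\beta T(x_R)/t|\}^{-p'}$. Along each of the $2^{n(d-1)}$ rows of cubes in the $i$th direction, the numbers $2^n\partial^\beta T(x_R)/t$ form an arithmetic progression with step $\pm1$. Since $p'>1$, each row contributes at most a constant.
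\end{proof}

\begin{lemma}\label{lem:packing}
We have $\sum_{Q\in\mathscr F}|Q|\,\psi(g_Q+t_Q,m_Q)\lesssim\|g\|_p^p$.
\end{lemma}

\begin{proof}
\emph{The terms with $g_Q$.} By \eqref{eq:ucontrol}, Lemma~\ref{lem:typical} applies to $(u_j)$ and to each $Q\in\mathscr F$. Let $i\to\infty$ in \eqref{eq:typical}. For $x\in U_Q$ we obtain $|u(x)|\sim\ell(Q)^sm_Q$ and $g^*(x)\sim g_Q$. In particular, $\ell(Q)^sg^*(x)\lesssim|u(x)|$. Summing a geometric series, we find
\[
\sum_{Q\in\mathscr F,\ x\in U_Q}\psi(g_Q,m_Q)\lesssim g^*(x)^p\sum_{Q\in\mathscr F,\ x\in U_Q}\left(\frac{\ell(Q)^sg^*(x)}{|u(x)|}\right)^{p'}\lesssim g^*(x)^p.
\]
Since $|U_Q|\ge|Q|/2$, integration in $x$ gives
\begin{equation}\label{eq:packg}
\sum_{Q\in\mathscr F}|Q|\,\psi(g_Q,m_Q)\lesssim\|g\|_p^p.
\end{equation}

\emph{The terms with $t_Q$.} We shall fix a large integer $n$, and then a large number $A_1$. Call $R$ \emph{steep} if $t_R>A_1g_R$. For $Q\in\D$, let $\mathscr R(Q)$ be the family of steep cubes $R\subset Q$ with $j(R)=j(Q)+n$. We claim that, if $\mathscr R(Q)\ne\varnothing$, then $Q\in\mathscr F$ and
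\begin{equation}\label{eq:contract}
\sum_{R\in\mathscr R(Q)}|R|\,\psi(t_R,m_R)\le\frac12|Q|\,\psi(t_Q,m_Q).
\end{equation}
After a dilation we may assume that $\ell(Q)=1$. Let $R\in\mathscr R(Q)$. By \eqref{eq:ucontrol} and \eqref{eq:taylor},
\[
\|u_{n}-T_Q\|_R\le Cg_R\le CA_1^{-1}t_R.
\]
If $A_1$ is large in terms of $n$, this is at most $\frac122^{-ns}t_R$. Hence
\[
\tfrac12t_R\le2^{n(\sigma-1)}t_Q\le\tfrac32t_R\quad\text{and}\quad\|T_Q\|_R\le\tfrac322^{-ns}m_R.
\]
Since $g_Q\le g_R$, the first relation makes $t_Q/g_Q$ as large as we wish when $A_1$ is large. So we may also assume that $Q\in\mathscr F$ and, by \eqref{eq:taylor}, that $m_Q\le2\|T_Q\|_Q$. Lemma~\ref{lem:count} now gives
\begin{align*}
\sum_{R\in\mathscr R(Q)}|R|\,t_R^p\left(\frac{t_R}{m_R}\right)^{p'}
&\lesssim2^{-nd}2^{n(\sigma-1)p}t_Q^p\sum_{R\in\mathscr R(Q)}\left(\frac{2^{-n(k+1)}t_Q}{\|T_Q\|_R}\right)^{p'}\\
&\lesssim2^{-n[1-(\sigma-1)p]}\psi(t_Q,m_Q),
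\end{align*}
with constants independent of $n$ and $A_1$. Since $\sigma<1+\frac1p$, a large $n$ yields \eqref{eq:contract}.

For $J\in\mathbb Z$, let $X_J$ be the sum of $|Q|\psi(t_Q,m_Q)$ over all $Q\in\mathscr F$ with $j(Q)\le J$. It is finite, because \eqref{eq:pointwise} gives
\[
\psi(t_Q,m_Q)\le m_Q^p\lesssim\ell(Q)^{-sp}\inf_Q(Mu)^p.
\]
The steep cubes contribute at most $\frac12X_J$, by \eqref{eq:contract}. The others contribute at most $C\|g\|_p^p$, by \eqref{eq:packg}. Thus $X_J\lesssim\|g\|_p^p$, and we let $J\to\infty$.
\end{proof}

\subsection{A Dyadic Hardy Inequality}

\begin{proposition}\label{prop:dyadic}
We have $\sum_{Q\in\mathscr F}|Q|\,\psi(n_Q,m_Q)\lesssim\|g\|_p^p$.
\end{proposition}

\begin{proof}
Let $\epsilon_I\in[0,1]$, $I\in\D$, be numbers of which only finitely many are nonzero. Put
\[
h(I,Q):=\sum_{I\subsetneq R\subset Q}\epsilon_R\quad\text{and}\quad e_I:=\sum_{I'\in\D_{j(I)},\ 3I'\cap3I\ne\varnothing}\epsilon_{I'}m_{I'}.
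\]
We first show that there is $C_2=C_2(d,s,p)$ such that, for every $Q\in\D$,
\begin{equation}\label{eq:local}
|Q|n_Q^p\le C_2|Q|(g_Q+t_Q)^p+C_2\sum_{I\subset Q}e^{-ph(I,Q)}b_I,
\end{equation}
where $b_I:=|I|\big(g_I^p\one_{\mathscr P(g)}(I)+e_I^p\big)$.

Let $\theta_j$ and $\xi_j$ be given by Lemma~\ref{lem:mult} with $c_I=\epsilon_I$ and $\Phi(t)=e^{-t}$. Define $v_{j(Q)}:=P_Q$, and $v_j:=\theta_ju_j$ for $j>j(Q)$. We have $\theta_{j(Q)}=1$ and
\[
\theta_{j+1}u_{j+1}-\theta_ju_j=\theta_{j+1}(u_{j+1}-u_j)+\xi_j\sum_{I'\in\D_j,\ I'\subset Q}\epsilon_{I'}\eta_{I'}u_j.
\]
So Lemma~\ref{lem:mult}, \eqref{eq:ucontrol}, and \eqref{eq:taylor} give, for $I\in\D_j$ with $I\subset Q$,
\[
\lambda_I:=\ell(I)^{-s}\|v_{j+1}-v_j\|_I\lesssim e^{-h(I,Q)}(g_I+e_I)+t_Q\one_{\{I=Q\}}.
\]
The function $G:=\sup_{I\subset Q}\lambda_I\one_I$ is bounded. Let $I^*$ be as in \eqref{eq:star}, for the function $g$ and with $R=Q$. Then $e^{-h(I,Q)}g_I\le2e^{-h(I^*,Q)}g_{I^*}$. Hence $\int_QG^p$ is at most a constant times the right-hand side of \eqref{eq:local}.

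The function $u$ vanishes near $F$. Also $u_j-u$ and all its derivatives tend to zero uniformly, faster than any power of $2^{-j}$. Hence $\|v_{j(I)}\|_I=o(\ell(I)^s)$ as $I$ shrinks to a point of $F\cap Q$. We can therefore apply Proposition~\ref{prop:cap} to each pair $(x,r)$ attached to $Q$, with $K=F\cap\overline{B(x,r)}$. This proves \eqref{eq:local}.

By Lemma~\ref{lem:packing}, the cubes of $\mathscr F$ with $n_Q^p\le2C_2(g_Q+t_Q)^p$ contribute at most $C\|g\|_p^p$ to the sum in the proposition. Let $\mathscr E$ be any finite family of the remaining cubes of $\mathscr F$, and let
\[
X:=\sum_{Q\in\mathscr E}|Q|\psi(n_Q,m_Q).
\]
Choose $\epsilon_Q:=\delta(n_Q/m_Q)^{p'}$ for $Q\in\mathscr E$, and $\epsilon_Q:=0$ otherwise. If $\delta>0$ is small, then $\epsilon_Q\le1$. For $Q\in\mathscr E$,
\begin{equation}\label{eq:eps}
\epsilon_Qn_Q^p=\delta\psi(n_Q,m_Q)\quad\text{and}\quad\epsilon_Q^pm_Q^p=\delta^p\psi(n_Q,m_Q).
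\end{equation}
For fixed $I$, the intervals $(h(I,Q)-\epsilon_Q,h(I,Q))$ with $Q\supsetneq I$ are disjoint subsets of $(0,\infty)$. Therefore
\[
\sum_{Q\supset I}\epsilon_Qe^{-ph(I,Q)}\le1+\int_0^\infty e^{-pt}\,dt\le2.
\]
For $Q\in\mathscr E$, the first term on the right of \eqref{eq:local} can be absorbed into the left. We then multiply by $\epsilon_Q$ and sum over $Q$. Using \eqref{eq:principal} and \eqref{eq:eps}, we obtain
\[
\delta X\le4C_2\sum_{I\in\D}b_I\lesssim\sum_{I\in\mathscr P(g)}|I|g_I^p+\sum_{I\in\mathscr E}|I|\epsilon_I^pm_I^p\lesssim\|g\|_p^p+\delta^pX.
\]
Since $p>1$ and $X<\infty$, a small $\delta=\delta(d,s,p)$ gives $X\lesssim\|g\|_p^p$. This bound does not depend on $\mathscr E$, so the proposition follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:jet}(i), \ref{thm:main}(i), and \ref{thm:distance}(i)}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:jet}(i)]
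The integrand in \eqref{eq:H} is continuous in the polynomial $T_xu$. By Fatou's lemma, we may therefore assume that $u\in\Cc(\Omega)$. It suffices to estimate the part of \eqref{eq:H} coming from pairs $(x,r)$ attached to a cube of the fixed grid $\D$.

Let $(x,r)$ be attached to $Q\in\D_j$. Write $\fn$ and $\fm$ for $\fn(x,r;T_xu)$ and $\fm(x,r;T_xu)$. Since $k<s$, summing \eqref{eq:ucontrol} over the subcubes of $Q$ that contain $x$ gives
\[
\|T_xu-T_xu_j\|_Q\lesssim\ell(Q)^sg^*(x).
\]
Moreover, $\|T_xu_j\|_Q\lesssim\|u_j\|_Q$ and $T_xu_j-P_Q=T_x(u_j-P_Q)$. Together with \eqref{eq:taylor}, these relations yield
\begin{equation}\label{eq:three}
\fm\lesssim m_Q+g^*(x),\qquad m_Q\lesssim\fm+t_Q+g^*(x),\qquad\fn\lesssim n_Q+t_Q+g^*(x).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\psi(\fn,\fm)\lesssim\min\{\fm^p,\psi(g^*(x),\fm)\}+\one_{\mathscr F}(Q)\,\psi(n_Q+t_Q,m_Q).
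\end{equation}
We may assume that $\fm>0$. Let $A_2\ge1$ be a large constant, and recall that $\psi(\fn,\fm)\lesssim\fm^p$. If $\fm\le A_2g^*(x)$, then $\fm^p\lesssim\psi(g^*(x),\fm)$, and \eqref{eq:claim} follows.

Suppose that $\fm>A_2g^*(x)$. Then $\psi(g^*(x),\fm)\le\fm^p$. The first bound in \eqref{eq:three} shows that $Q\in\mathscr F$, and the second shows that $m_Q\lesssim\fm+t_Q$. If $t_Q\le\fm$, then $m_Q\lesssim\fm$, and the third bound gives \eqref{eq:claim}. If $t_Q>\fm$, then $m_Q\lesssim t_Q$, so $\fm^p\le t_Q^p\lesssim\psi(t_Q,m_Q)$. This proves the claim.

For fixed $x$ with $T_xu\ne0$, the number $\fm$ is comparable to
\[
y(r):=\sum_{|\beta|\le k}r^{|\beta|-s}|\partial^\beta u(x)|,
\]
and $-ry'(r)\ge\sigma y(r)$. So the integral of the first term in \eqref{eq:claim} against $dr/r$ is at most
\[
C\int_0^\infty\min\{y^p,\psi(g^*(x),y)\}\,\frac{dy}y\lesssim g^*(x)^p.
\]
The pairs attached to a given cube $Q$ have $dx\,dr/r$-measure at most $C|Q|$. Hence Lemma~\ref{lem:packing} and Proposition~\ref{prop:dyadic} bound the integral of the second term by $C\|g\|_p^p$. Since $\|g^*\|_p\lesssim\|g\|_p\lesssim\|u\|_{\Fs}$, the proof is finished.
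\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main}(i) and \ref{thm:distance}(i)]
Inequality \eqref{eq:main} follows from Theorem~\ref{thm:jet}(i), because $\int|u|^pW\le\mathcal H(u)$.

Let $\tau\le\sigma$. Lemma~\ref{lem:compare} with $l=k$ gives
\begin{equation}\label{eq:Wlower}
W(x)\gtrsim\sup_{r>0}\Theta_\tau(x,r)^{p'}r^{-sp}\ge\alpha^{p'}d_{\alpha,\tau}(x)^{-sp},\qquad x\in\Omega.
\end{equation}
This proves \eqref{eq:distance}.

Now let $\sigma p>d$. Morrey's inequality gives $\Theta_\sigma(x,r)\gtrsim1$ for $r>\dist(x,F)$. On the other hand, $\Gamma\lesssim1$, and $\Gamma(x,r)=0$ for $r<\dist(x,F)$. With \eqref{eq:Wlower} for $\tau=\sigma$, this shows that $W\sim\dist(\cdot,F)^{-sp}$. The last assertion of Theorem~\ref{thm:distance}(i) follows, since $d_{\alpha,\tau}\ge\dist(\cdot,F)$ for every $\tau$.
\end{proof}

\section{Sharpness of the Exponent, the Degree, and the Order}\label{sec:sharp}

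In this section $\sigma p\le d$ and $q:=d-\sigma p\in[0,d)$. If $k\ge1$, then $q\le d-1$. We choose a compact set $E\subset[0,1]^d$, contained in $\{x_d=0\}$ if $k\ge1$, which carries a probability measure $\mu$ with
\[
\mu(B(z,r))\sim r^q\quad\text{for }z\in E\text{ and }0<r\le1.
\]
A product of self-similar Cantor sets will do. In the extreme cases we take a point or a $(d-1)$-dimensional cube.

Let $\rho:=\dist(\cdot,E)$ and $E_t:=\{\rho\le t\}$. Counting $t$-separated points of $E$ gives $|E_t|\lesssim t^{\sigma p}$ for $t\lesssim1$. Since $q<d$, the same count shows that $E$ is porous. Thus there is $c>0$ such that, for $z\in E$ and $j\ge0$, the ball $B(z,2^{-j})$ contains a ball of radius $c2^{-j}$ that lies in
\[
Y_j:=\{c2^{-j}\le\rho\le2^{-j}\}.
\]
The sets $Y_j$ have bounded overlap.

\begin{lemma}\label{lem:lower}
Let $i\ge0$ be an integer, $r:=2^{-i}$, and $x\in Y_i$.
\begin{itemize}
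\item[\rm(i)] If $E_{2^{-J}}\subset F$ for an integer $J\ge i$, then $\Theta_\sigma(x,3r)\gtrsim(J-i+1)^{1-p}$.
\item[\rm(ii)] If $E\subset F$ and $\tau>\sigma$, then $\Theta_\tau(x,3r)\gtrsim1$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), put $\tau:=\sigma$. Choose $y\in E$ with $|x-y|\le r$. Let $\varphi\in\Cc(B(x,6r))$ satisfy $\varphi\ge1$ near $\overline{F\cap B(x,3r)}$. Then $\varphi\ge1$ on $B(z,2^{-J})$ for every $z\in E\cap B(y,r)$. In case (ii) this holds for some $J\ge i$ depending on $\varphi$.

Let $f:=\sup_j2^{j\tau}|\Delta_j\varphi|$, so that $\|Mf\|_p\lesssim[\varphi]_{\tau,p}$. Note that
\[
\|S_i\varphi\|_\infty\lesssim r^{-d/p}\|\varphi\|_p\lesssim r^{\tau-d/p}[\varphi]_{\tau,p}.
\]
We average the identity $\varphi=S_i\varphi+\sum_{j\ge i}\Delta_j\varphi$ over $B(z,2^{-J})$. For $j\le J$ we use \eqref{eq:pointwise}, and for $j>J$ we use $|\Delta_j\varphi|\le2^{-j\tau}f$. This gives
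\[
1\lesssim r^{\tau-d/p}[\varphi]_{\tau,p}+\sum_{j=i}^J2^{-j\tau}\inf_{B(z,2^{-j})}Mf.
\]
Let $\Lambda:=\big(\sum_{l=0}^{J-i}2^{-l(\tau-\sigma)p'}\big)^{p-1}\ge1$. By H\"older's inequality and porosity,
\[
1\lesssim r^{\tau p-d}[\varphi]_{\tau,p}^p+r^{(\tau-\sigma)p}\Lambda\sum_{j=i}^J2^{jq}\int_{Y_j\cap B(z,2^{-j})}(Mf)^p.
\]
Integrate over $z\in B(y,r)$ against $\mu$. Balls of radius $2^{-j}$ have $\mu$-measure at most $C2^{-jq}$, and the $Y_j$ have bounded overlap. We obtain $r^q\lesssim r^{(\tau-\sigma)p}\Lambda[\varphi]_{\tau,p}^p$, that is,
\[
[\varphi]_{\tau,p}^p\gtrsim r^{d-\tau p}/\Lambda.
\]
Finally, $\Lambda=(J-i+1)^{p-1}$ in case (i), and $\Lambda\lesssim1$ in case (ii).
\end{proof}

\begin{lemma}\label{lem:test}
For every large $n\in\mathbb N$ there is $v_n\in\Cc(\R^d)$, supported in $E_1$ and vanishing on $E_{2^{-3n}}$, with the following property. If a measurable function $V\ge0$ satisfies $V\ge a2^{isp}$ on $Y_i$ for all integers $i\in[n,\frac32n]$, then
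\[
\int|v_n|^pV\,dx\gtrsim a\,n^p[v_n]_{s,p}^p>0
\]
whenever $a>0$.
\end{lemma}

\begin{proof}
By mollification, choose $\zeta_j$ equal to $1$ on $E_{2^{-j}}$ and supported in $E_{2^{1-j}}$, with $|\partial^\beta\zeta_j|\lesssim2^{j|\beta|}$ for $|\beta|\le N$. Put
\[
v_n:=\frac{x_d^k}n\sum_{j=1}^n(\zeta_j-\zeta_{2n+j}).
\]
The support conditions are clear.

If $k\ge1$, then $|x_d|\le\rho(x)$. So a partition of unity writes $x_d^k\zeta_j$ as a sum of functions $a_I\in\Cc(3I)$, where $I\in\D_j$, $I\subset E_{C2^{-j}}$, and $\|a_I\|_I\lesssim\ell(I)^s2^{j\sigma}$. A geometric sum is comparable to its largest term. Hence Lemma~\ref{lem:atoms}(ii) gives
\[
[v_n]_{s,p}^p\lesssim n^{-p}\int\Big(\sum_{j=1}^{3n}2^{j\sigma}\one_{E_{C2^{-j}}}\Big)^pdx\lesssim n^{-p}\sum_{j=1}^{3n}2^{j\sigma p}|E_{C2^{-j}}|\lesssim n^{1-p}.
\]

For large $n$ and $i\in[n,\frac32n]$, we have $v_n=x_d^k$ on $Y_i$. The set $Y_i$ contains at least $c'2^{iq}$ disjoint balls of radius $c2^{-i}$, and $|x_d|\gtrsim2^{-i}$ on half of each. Hence
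\[
\int_{Y_i}|v_n|^p\gtrsim2^{i(q-d-kp)}=2^{-isp}.
\]
Summing over $i$ and using the bounded overlap gives $\int|v_n|^pV\gtrsim an$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main}(ii), (iii) and \ref{thm:distance}(ii), (iii)]
Let $B:=B(0,d+2)$. Throughout this proof $n$ is large and $i\in[n,\frac32n]$.

First take $\Omega:=B\setminus E_{2^{-3n-1}}$, so that $v_n\in\Cc(\Omega)$. By Lemma~\ref{lem:lower}(i),
\[
\Theta_\sigma(x,3\cdot2^{-i})\ge c_2n^{1-p}\quad\text{on }Y_i.
\]
Given a small $\alpha$, let $n$ be the largest integer with $c_2n^{1-p}\ge\alpha$. Then $d_{\alpha,\sigma}\le3\cdot2^{-i}$ on $Y_i$, and $n^p\sim\alpha^{-p'}$. Lemma~\ref{lem:test} now proves Theorem~\ref{thm:distance}(ii).

For the same sets $\Omega$, Lemma~\ref{lem:compare} gives $\Gamma(x,t)\ge c_3n^{1-p}$ for $x\in Y_i$ and $t\in[3\cdot2^{-i},6\cdot2^{-i}]$. Under the hypothesis of Theorem~\ref{thm:main}(ii), Lemma~\ref{lem:test} then shows that $n^p\omega(c_3n^{1-p})$ is bounded in $n$. Since $\omega$ is monotone, $\omega(t)=O(t^{p'})$.

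Next take $\Omega:=B\setminus E$ and $\tau>\sigma$. All the functions $v_n$ belong to $\Cc(\Omega)$. By Lemma~\ref{lem:lower}(ii), there is $\alpha\in(0,1]$, independent of $n$, such that $\Theta_\tau(x,3\cdot2^{-i})\ge\alpha$ on $Y_i$. Letting $n\to\infty$ in Lemma~\ref{lem:test} proves Theorem~\ref{thm:distance}(iii).

If $k\ge1$, we take $\tau=\sigma+1$ here and apply Lemma~\ref{lem:compare} with $l=k-1$. It shows that
\[
\inf_{0\ne P\in\mathcal P_{k-1}}\Gamma(x,t;P)\gtrsim1\quad\text{for }x\in Y_i\text{ and }t\in[3\cdot2^{-i},6\cdot2^{-i}].
\]
So Lemma~\ref{lem:test} also proves Theorem~\ref{thm:main}(iii).
\end{proof}

\section{Characterization of the Dirichlet Condition}\label{sec:converse}

For $\tau>0$, let $C_\tau$ be the outer capacity associated with the norm of $W^{\tau,p}(\R^d)$. It is comparable to the Bessel capacity with parameters $\tau$ and $p$ \cite[Section~4.4]{AH}, and its null sets are null for $C_{\tau'}$ when $\tau'<\tau$. We use the following known results.

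\begin{itemize}
\item[(P1)] If $0\le g\in L^p$, then $\sum_{j\ge0}2^{-j\tau}\langle g\rangle_{B(z,2^{-j})}<\infty$ for $C_\tau$-quasi-every $z$. For $\tau<d$ the sum is dominated by the Bessel potential of $g$; see \cite[Section~2.3]{AH}. For $\tau p>d$ it is finite everywhere by H\"older's inequality.
\item[(P2)] A Borel set of positive capacity carries a finite measure $\mu\ne0$ with $\mu(U)\le C_\tau(U)$ for all Borel sets $U$. One can take a multiple of the capacitary measure of a compact subset, whose nonlinear potential is at most $1$ on its support \cite[Section~2.5]{AH}.
\item[(P3)] If $\tau p<1$, then sets of $\sigma$-finite $(d-1)$-dimensional Hausdorff measure are $C_\tau$-null \cite[Section~5.1]{AH}.
\item[(P4)] (Kellogg property; \cite{HW}, \cite[Section~6.3]{AH}.) If $\tau p\le d$, then for $C_\tau$-quasi-every $z\in F$,
\[
\sum_{j\ge0}\left[2^{j(d-\tau p)}C_\tau(F\cap\overline{B(z,2^{-j})})\right]^{p'-1}=\infty.
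\]
\item[(P5)] (Spectral synthesis; \cite{HW} and \cite[Chapter~9]{AH} for $s\in\mathbb N$, \cite{HN} in general.) Let $u\in W^{s,p}(\R^d)$. If, for every $|\beta|<s$, the quasicontinuous representative of $\partial^\beta u$ vanishes $C_{s-|\beta|}$-quasi-everywhere on $F$, then $u\in\widetilde W^{s,p}(\Omega)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:jet}(ii)]
Define $u_j$ and $g\in L^p$ as in Section~\ref{sec:hardy}. Let $|\beta|<s$. By \eqref{eq:pointwise} and (P1), the limit $u^{(\beta)}(z):=\lim_j\partial^\beta u_j(z)$ exists $C_{s-|\beta|}$-quasi-everywhere. Since $\partial^\beta u_j\to\partial^\beta u$ in $W^{s-|\beta|,p}$, this limit is the quasicontinuous representative of $\partial^\beta u$.

Suppose that $u\notin\widetilde W^{s,p}(\Omega)$. By (P5), there is a multi-index $\beta$ of least length $l<s$ such that $u^{(\beta)}\ne0$ on a subset of $F$ of positive $C_{s-l}$-capacity. Note that $l\le k+1$. Put
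\[
\tau:=s-l\quad\text{and}\quad\varepsilon_j(z):=2^{-j\tau}\langle g\rangle_{B(z,2^{-j})}.
\]
By (P1) and the minimality of $l$, the Borel set
\[
Z:=\Big\{z\in F:\sum_{j\ge0}\varepsilon_j(z)<\infty,\ u^{(\gamma)}(z)=0\text{ for }|\gamma|<l,\ u^{(\beta)}(z)\ne0\Big\}
\]
has positive $C_\tau$-capacity. Let $\mu$ be a measure on $Z$ as in (P2).

Fix $z\in Z$, and let $\Pi_z(y):=\sum_{|\gamma|=l}u^{(\gamma)}(z)(y-z)^\gamma/\gamma!$. By \eqref{eq:pointwise}, we have $|\partial^\gamma\Delta_iu|\lesssim2^{i(|\gamma|-l)}\varepsilon_i(z)$ on $B(z,2^{-i})$. Therefore
\begin{equation}\label{eq:tail}
|\partial^\gamma u_j(z)-u^{(\gamma)}(z)|\lesssim2^{j(|\gamma|-l)}\sum_{i\ge j}\varepsilon_i(z)\quad\text{for }|\gamma|\le l.
\end{equation}
For $l<|\gamma|\le N$, on $B(z,2^{-j})$ we have
\[
|\partial^\gamma u_j|\lesssim\|\partial^\gamma u_0\|_\infty+\sum_{0\le i<j}2^{i(|\gamma|-l)}\varepsilon_i(z)=o(2^{j(|\gamma|-l)}).
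\]
Taylor's formula at $z$ now gives
\begin{equation}\label{eq:blowup}
\sup_{B(z,2^{-j})}|\partial^\gamma(u_j-\Pi_z)|=o(2^{j(|\gamma|-l)})\quad\text{for }|\gamma|\le N.
\end{equation}

\emph{The case $l=k+1$ does not occur.} Suppose that it does. Then $\tau p=(\sigma-1)p<1$. By Egorov's theorem, $\sum_{i\ge j}\varepsilon_i\to0$ uniformly on a Borel set $Z'\subset Z$ with $\mu(Z')>0$. Choose $\gamma\le\beta$ with $|\gamma|=k$.

Fix $z\in Z'$. Let $z'\in Z'$ tend to $z$, and choose $j$ with $2^{-j-1}\le|z'-z|<2^{-j}$. By \eqref{eq:tail} at $z'$ and \eqref{eq:blowup} at $z$,
\[
\partial^\gamma\Pi_z(z')=o(|z'-z|).
\]
But $\partial^\gamma\Pi_z$ is a nonzero linear function of $z'-z$. Thus $Z'$ is tangent to a hyperplane at each of its points. By the usual cone criterion, it is covered by countably many Lipschitz graphs (points, if $d=1$). Now (P3) gives $\mu(Z')\le C_\tau(Z')=0$, a contradiction.

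\emph{The case $l\le k$.} Fix $z\in Z$ and write $r:=2^{-j}$. In this paragraph $j$ is large, and constants may depend on $z$ and $u$. For $|\gamma|\le k$, summing \eqref{eq:pointwise} gives $|\partial^\gamma(u-u_j)|\lesssim r^{s-|\gamma|}g$ almost everywhere. Combined with \eqref{eq:blowup}, this yields
\[
\langle|\partial^\gamma(u-\Pi_z)|\rangle_{B(z,r)}=o(r^{l-|\gamma|}).
\]
By Chebyshev's inequality, for all $x$ in a subset of $B(z,r)$ of at least half its measure,
\[
|T_xu|\lesssim r^l\quad\text{and}\quad\frac{\partial^\beta T_xu}{u^{(\beta)}(z)}\ge\frac12\quad\text{on }B(x,7r).
\]
Fix such an $x$ and let $t\in[3r,6r]$. Then $\fm(x,t;T_xu)\lesssim r^{-\tau}$. If $\varphi$ is admissible for $\fn(x,t;T_xu)$, then $2\partial^\beta\varphi/u^{(\beta)}(z)\ge1$ near $F\cap\overline{B(z,2r)}$. Put
\[
\kappa_j(z):=\begin{cases}C_\tau(F\cap\overline{B(z,2r)}),&\tau p\le d,\\ r^{d-\tau p},&\tau p>d.\end{cases}
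\]
Poincar\'e's inequality in the first case, and Morrey's inequality in the second, give $[\varphi]_{s,p}^p\gtrsim\kappa_j(z)$. Hence $\fn(x,t;T_xu)^p\gtrsim r^{-d}\kappa_j(z)$. Let $\mathcal H_j(x)$ denote the part of the inner integral in \eqref{eq:H} over the radii in $[3r,6r]$. In both cases $\mu(B(z,2r))\lesssim\kappa_j(z)$. We conclude that
\begin{equation}\label{eq:onescale}
\int_{B(z,r)}\mathcal H_j\,dx\gtrsim r^d\big[r^{\tau-d}\kappa_j(z)\big]^{p'}\gtrsim\mu(B(z,2r))\big[r^{\tau p-d}\kappa_j(z)\big]^{p'-1}.
\end{equation}

If $z\in B(x,r)$, then $B(x,r)\subset B(z,2r)$. Hence $\int_{B(x,r)}\mu(B(z,2r))^{-1}\,d\mu(z)\le1$. By Tonelli's theorem,
\[
\mathcal H(u)\ge\sum_{j\ge0}\int_{\R^d}\mathcal H_j\,dx\ge\int_Z\sum_{j\ge0}\frac1{\mu(B(z,2^{1-j}))}\int_{B(z,2^{-j})}\mathcal H_j\,dx\,d\mu(z).
\]
By \eqref{eq:onescale}, the series in the last integral diverges for $\mu$-almost every $z$. This follows from (P4) and (P2) if $\tau p\le d$, and it is immediate if $\tau p>d$. Therefore $\mathcal H(u)=\infty$.
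\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Grundlehren Math. Wiss. 314, Springer, Berlin, 1996.

\bibitem{Anc} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, J. London Math. Soc. (2) 34 (1986), 274--290.

\bibitem{CFXYYZ} Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Sharp fractional capacitary-distance Hardy inequalities, arXiv:2611.22706.

\bibitem{CXYYZ} Y. Chen, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Capacitary trapping and Brownian escape: a sharp Hardy principle for absorbing media, arXiv:2608.26663.

\bibitem{FJ} M. Frazier and B. Jawerth, Decomposition of Besov spaces, Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem{Hara} T. Hara, Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$, arXiv:2611.20397.

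\bibitem{HN} L. I. Hedberg and Yu. Netrusov, An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation, Mem. Amer. Math. Soc. 188 (2007), no. 882.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier (Grenoble) 33 (1983), 161--187.

\bibitem{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, Colloq. Math. 126 (2012), 1--33.

\bibitem{IMV} L. Ihnatsyeva, K. Mohanta and A. V. V\"ah\"akangas, Fractional Hardy inequalities and capacity density, arXiv:2404.05222.

\bibitem{IV} L. Ihnatsyeva and A. V. V\"ah\"akangas, Hardy inequalities in Triebel--Lizorkin spaces, Indiana Univ. Math. J. 62 (2013), 1785--1807.

\bibitem{Lew} J. L. Lewis, Uniformly fat sets, Trans. Amer. Math. Soc. 308 (1988), 177--196.

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Grundlehren Math. Wiss. 342, Springer, Heidelberg, 2011.

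\bibitem{MazP} V. Maz'ya, Seventy five (thousand) unsolved problems in analysis and partial differential equations, Integral Equations Operator Theory 90 (2018), Paper No. 25.

\bibitem{Tri} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{Wan} A. Wannebo, Hardy inequalities, Proc. Amer. Math. Soc. 109 (1990), 85--95.

\bibitem{Wan2} A. Wannebo, Hardy and Hardy PDO type inequalities in domains. Part I, arXiv:math/0401253.

\end{thebibliography}

\end{document}
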